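# An elementary proof of Holm's structure theorem for balanced big Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm characterized the direct limits of finitely generated maximal Cohen–Macaulay modules over a Cohen–Macaulay local ring with a dualizing module. We prove his theorem from textbook commutative algebra. The main implication is an induction on dimension, in which the depth lemma is applied to the inclusion $M\subseteq Q\otimes_R M$, where $Q$ is the total quotient ring.

## 1. The theorem and its earlier proofs

Throughout, $(R,\mathfrak m)$ is a commutative noetherian Cohen–Macaulay (CM) local ring of dimension $d$. *Finite* means finitely generated, and the zero module has depth $\infty$. An *MCM module* is a finite module of depth at least $d$. A sequence $x_1,\dots,x_n$ is *weakly $M$-regular* if each $x_i$ acts injectively on $M/(x_1,\dots,x_{i-1})M$.

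A module over a ring $S$ is *Gorenstein flat* if it is isomorphic to the image of a differential in an exact complex $F=(F_j)_{j\in\mathbb Z}$ of flat modules such that $E\otimes_S F$ is exact for every injective module $E$.

**Theorem.** *For an $R$-module $M$, the following are equivalent.*

**(i)** *$M$ is a direct limit of MCM modules.*

**(ii)** *Every system of parameters of $R$ is weakly $M$-regular.*

*If $R$ has a dualizing module $\Omega$, they are also equivalent to:*

**(iii)** *$M$ is Gorenstein flat over the trivial extension $R\ltimes\Omega$, acting through the projection $R\ltimes\Omega\to R$.*

This is the main theorem of Holm [H, Theorem B], who assumes throughout that $\Omega$ exists. The difficult implication is (ii)⇒(i). I know of two earlier proofs.

**Holm's proof** passes through (iii). It uses the finiteness of Gorenstein flat dimension over Gorenstein rings and a Chouinard-type formula for that dimension. It then invokes the Gorenstein analogue of the Govorov–Lazard theorem, due to Enochs and Jenda [EJ, §10.3].

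**The proof of Dey, Hrbek and Le Gros** [DHL, Lemma 2.2 and Remark 2.3] is the shorter one and needs no dualizing module. They prove a Govorov–Lazard theorem for restricted flat modules over any commutative noetherian ring of finite dimension. Their deduction is brief, but this route to (ii)⇒(i) rests on three substantial results:

- the Angeleri Hügel–Trlifaj description of direct limit closures as double Tor-orthogonals [AHT, Theorem 2.3], proved using cotorsion pairs and transfinite extensions;
- the bound $\dim R$ on the flat dimension of an arbitrary module of finite flat dimension;
- the Christensen–Foxby–Frankild depth formula for restricted flat dimension [CFF, Theorem 2.4], which connects restricted flatness with the CM conditions.

**What is new** is the proof. Section 3 proves (ii)⇒(i) directly, in about a page, using none of the results above and none of Holm's lemmas. It needs no derived functors, duality, injective modules, purity or transfinite constructions. Section 4 treats (iii), using only the classical duality for finite modules over a Gorenstein ring and basic homological algebra.

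## 2. Standard facts

Section 3 uses the following three facts.

**(A) The depth lemma** [BH, 1.2.9]. For an exact sequence $0\to A\to B\to C\to0$ of finite modules,
$$\operatorname{depth}B\ge\min(\operatorname{depth}A,\operatorname{depth}C),\qquad
\operatorname{depth}A\ge\min(\operatorname{depth}B,\operatorname{depth}C+1).$$

**(B) Basic properties of CM rings** [BH, 2.1.2, 2.1.3]. The ring $R$ has no embedded primes. If $x\in\mathfrak m$ is a nonzerodivisor, then $R/xR$ is CM of dimension $d-1$. Every MCM module satisfies (ii).

**(C) The factorization criterion** [L, Proposition 2.1]. Let $\mathcal X$ be a class of finitely presented modules closed under finite direct sums. A module $M$ is a direct limit of modules in $\mathcal X$ if and only if every map from a finitely presented module to $M$ factors through a module in $\mathcal X$.

Fact (C) is formal and holds over any ring. The factorization condition makes the maps $X\to M$ with $X\in\mathcal X$ into a filtered diagram with colimit $M$.

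## 3. The equivalence of (i) and (ii)

The implication (i)⇒(ii) follows from (B), because direct limits are exact and commute with reduction modulo an ideal.

For the converse, define for $0\le t\le d$
$$\mathcal L_t=\{\text{direct limits of finite $R$-modules of depth}\ge t\}.$$
Thus $\mathcal L_0$ contains every module, and (i) says that $M\in\mathcal L_d$. Each $\mathcal L_t$ is closed under direct limits by (C), since a map from a finite module to a direct limit factors through one of its terms.

We first show that the depth lemma survives passage to direct limits. Part (a) below is a standard closure property; compare [AHT].

**Lemma 1.** *Let $0\to A\to B\to C\to0$ be an exact sequence of $R$-modules.*

*(a) If $A,C\in\mathcal L_t$, then $B\in\mathcal L_t$.*

*(b) If $t<d$, $B\in\mathcal L_d$ and $C\in\mathcal L_t$, then $A\in\mathcal L_{t+1}$.*

*Proof.* (a) Write $A=\varinjlim A_j$ and $C=\varinjlim C_i$, with all $A_j$ and $C_i$ finite of depth $\ge t$. Then $B$ is the direct limit of the pullbacks $B\times_C C_i$, which are extensions of $C_i$ by $A$. So we may assume that $C$ is finite of depth $\ge t$.

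Write $C=P/Z$ with $P$ finite free. Lifting $P\to C$ to $B$ exhibits $B$ as a pushout of $P\leftarrow Z\to A$. Since $Z$ is finite, the map $Z\to A$ factors through some $A_{j_0}$. Hence $B$ is the direct limit of the pushouts of $P\leftarrow Z\to A_j$ for $j\ge j_0$. These are extensions of $C$ by $A_j$, so they are finite of depth $\ge t$ by (A).

(b) We verify the condition in (C). Let $f\colon N\to A$ be a map with $N$ finite. Factor the composite $N\to B$ as $N\xrightarrow{u}X\to B$ with $X$ an MCM module. Then factor the induced map $X/u(N)\to C$ through a finite module $Y$ of depth $\ge t$.

Choose a surjection $P\to Y$ with $P$ finite free, and lift $P\to Y\to C$ to a map $P\to B$. This gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&K&\to&X\oplus P&\to&Y&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&A&\to&B&\to&C&\to&0.
\end{array}$$
The map $(u,0)\colon N\to X\oplus P$ lands in $K$, and its composite with $K\to A$ is $f$. Since $X\oplus P$ is MCM, $K$ is finite of depth $\ge t+1$ by (A). ∎

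Let $Q$ be the total quotient ring of $R$, obtained by inverting all nonzerodivisors.

**Lemma 2.** *Every $Q$-module, viewed as an $R$-module, lies in $\mathcal L_d$.*

*Proof.* The module $Q$ is the directed union of the submodules $x^{-1}R\cong R$, where $x$ runs over the nonzerodivisors. So $Q\in\mathcal L_d$. The ring $Q$ is artinian because $R$ has no embedded primes. Hence every maximal ideal of $Q$ is an associated prime, which means that every simple $Q$-module embeds in $Q$.

All $Q$-modules lie in $\mathcal L_0$. Suppose that they all lie in $\mathcal L_t$, where $t<d$. For a simple $Q$-module $V$, Lemma 1(b) applied to
$$0\to V\to Q\to Q/V\to0$$
gives $V\in\mathcal L_{t+1}$. By Lemma 1(a), every $Q$-module of finite length lies in $\mathcal L_{t+1}$. Every $Q$-module is a directed union of such modules, so it too lies in $\mathcal L_{t+1}$. The lemma follows by induction on $t$. ∎

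**Proof of (ii)⇒(i).** We use induction on $d$. The case $d=0$ is trivial, since $\mathcal L_0$ contains every module. Let $d>0$, and let $M$ satisfy (ii).

Let $x\in\mathfrak m$ be a nonzerodivisor of $R$. Then $x$, followed by lifts of any system of parameters of $R/xR$, is a system of parameters of $R$. Hence $x$ acts injectively on $M$, and $M/xM$ satisfies (ii) over $R/xR$. A finite $R/xR$-module has the same depth over $R$ as over $R/xR$, so the induction hypothesis gives $M/xM\in\mathcal L_{d-1}$.

Since every such $x$ acts injectively on $M$, the sequence
$$0\to M\to Q\otimes_RM\to (Q\otimes_RM)/M\to0$$
is exact. Its middle term lies in $\mathcal L_d$ by Lemma 2. Its right-hand term is the directed union of the submodules $x^{-1}M/M\cong M/xM$, so it lies in $\mathcal L_{d-1}$. Lemma 1(b) gives $M\in\mathcal L_d$. ∎

*Related ideas.* The map $M\to Q\otimes_RM$ is the first step of the Cousin complex, which Sharp [S] used to characterize balanced big CM modules. Reduction to residue fields by syzygies and extensions, as in Lemma 2, is familiar from the study of resolving subcategories; see [DT].

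## 4. The Gorenstein flat condition

Suppose now that $R$ has a dualizing module $\Omega$. Put $S=R\ltimes\Omega$ and $(-)^*=\operatorname{Hom}_S(-,S)$. We use these classical facts.

- The ring $S$ is Gorenstein local of dimension $d$ [FGR, Theorem 5.6]. In particular, it has injective dimension $d$ over itself.
- If $X$ is an MCM $S$-module, then $X^*$ is MCM, $\operatorname{Ext}^i_S(X,S)=0$ for $i>0$, and the natural map $X\to X^{**}$ is bijective [BH, 3.3.7, 3.3.10].
- Over a noetherian ring, products of flat modules are flat [C, Theorem 2.1].

We also use the usual dimension shift. Let $F$ be an exact complex of flat $S$-modules, and put $Z_j=\operatorname{Im}(F_j\to F_{j-1})$. If an $S$-module $E$ has flat dimension at most $d$, then
$$\operatorname{Tor}^S_1(E,Z_j)\cong\operatorname{Tor}^S_{d+1}(E,Z_{j-d})=0\quad\text{for all }j.\tag{1}$$
Consequently $E\otimes_SF$ is exact.

**Proof of (i)⇒(iii).** For an $S$-module $Y$, let $P_\bullet(Y)\to Y$ be its canonical free resolution. Here $P_0(Y)$ is free on the set $Y$, $P_1(Y)$ is free on the set $\ker(P_0(Y)\to Y)$, and so on. This resolution is functorial in $Y$.

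For an MCM $S$-module $X$, the duality above gives an exact sequence
$$0\to X\to P_0(X^*)^*\to P_1(X^*)^*\to\cdots,\tag{2}$$
which is covariantly functorial in $X$. Each $P_n(X^*)^*$ is a product of copies of $S$, and so is flat.

Now let $M=\varinjlim X_i$ with each $X_i$ an MCM $R$-module. The $X_i$ are also MCM over $S$, because $S\to R$ is a surjection of local rings of the same dimension. The direct limit of the sequences (2) is an exact sequence
$$0\to M\to F_{-1}\to F_{-2}\to\cdots$$
with every $F_j$ flat. Splice it with a free resolution of $M$ over $S$. The result is an exact complex $F$ of flat modules with $Z_0\cong M$.

Let $E$ be an injective $S$-module. For every finite $S$-module $N$, computing with a resolution by finite free modules gives
$$\operatorname{Tor}^S_{d+1}(E,N)\cong\operatorname{Hom}_S\bigl(\operatorname{Ext}_S^{d+1}(N,S),E\bigr)=0.$$
So $E$ has flat dimension at most $d$, and $E\otimes_SF$ is exact by (1). Thus $M$ is Gorenstein flat. ∎

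**Proof of (iii)⇒(ii).** Let $x_1,\dots,x_d$ be a system of parameters of $R$. Identify $x_i$ with $(x_i,0)\in S$, and put $S_i=S/(x_1,\dots,x_i)S$. As an $R$-module, $S=R\oplus\Omega$ is MCM. By (B), the sequences
$$0\to S_{i-1}\xrightarrow{x_i}S_{i-1}\to S_i\to0\qquad(1\le i\le d)\tag{3}$$
are therefore exact. They show inductively that $S_i$ has projective dimension at most $i$ over $S$.

Since $M$ is Gorenstein flat, (1) gives $\operatorname{Tor}_1^S(S_i,M)=0$. Tensoring (3) with $M$ now shows that $x_i$ acts injectively on $M/(x_1,\dots,x_{i-1})M$. ∎

This completes the proof of the Theorem.

## 5. Holm's two consequences

Both statements below hold over any CM local ring.

**Corollary 1** ([H, Theorem A]). *Every balanced big CM module is a direct limit of small CM modules, that is, of nonzero MCM modules.*

*Proof.* Such a module $M$ is nonzero and satisfies (ii), so $M=\varinjlim X_i$ with each $X_i$ an MCM module. Some map $X_{i_0}\to M$ is nonzero. Then $X_i\ne0$ for all $i\ge i_0$, and we restrict to these indices. ∎

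**Corollary 2** ([H, Theorem C]). *Every finite module $N$ has a map to an MCM module through which all maps from $N$ to MCM modules factor.*

*Proof.* Choose a set of representatives of the isomorphism classes of MCM modules. Let $u\colon N\to\prod_\lambda X_\lambda$ have as its components all maps from $N$ to these representatives. The product satisfies (ii), because $I\prod X_\lambda=\prod IX_\lambda$ for every finitely generated ideal $I$. By the Theorem and (C), $u$ factors through an MCM module $X$. The resulting map $N\to X$ has the required property. ∎
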